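\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\shco}{\mathrm{sc}}
\newcommand{\spshco}{\mathrm{sc}^{\mathrm{sp}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\vtet}{v_{\mathrm{tet}}}
\newcommand{\voct}{v_{\mathrm{oct}}}

\title[Corks with large shadow-complexity from a knotted band]
{Corks with large shadow-complexity from a knotted band}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{4-manifolds, corks, shadow-complexity, splicing}
\subjclass[2020]{Primary 57R55, 57K32; Secondary 57R65}

\begin{document}

\begin{abstract}
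Naoe showed that for every positive integer $n$ there are infinitely many corks
of Mazur type whose special shadow-complexity lies between $2n$ and a function
of order $n^{3/2}$. We give a short proof, which also improves the upper bound
to $8n+2$. Our corks are obtained by tying a knot into one band of a Hopf link.
The crossing number of the knot bounds the complexity from above, and its
hyperbolic volume bounds it from below.
\end{abstract}

\maketitle

\section{Introduction}

A $4$-manifold made of handles of index at most $2$ collapses onto a simple
polyhedron, called a \textit{shadow} \cite{Turaev}. Counting true vertices of
shadows leads to Costantino's \textit{shadow-complexity} $\shco$, and to the
\textit{special shadow-complexity} $\spshco$ if all regions are required to be
disks \cite{Costantino}. By work of Costantino and Thurston \cite{CT}, these
numbers are large whenever the boundary has a hyperbolic piece of large volume.

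Corks, first found by Akbulut \cite{Akbulut}, are the contractible pieces that
account for the differences between smooth structures on a closed
simply-connected $4$-manifold \cite{CFHS,Matveyev}. Naoe found corks having
shadows with one or two true vertices \cite{NaoeSmall}. He then proved in
\cite[Theorem~1.1]{Naoe} that, for every $n\geq1$, infinitely many corks $C$ of
Mazur type satisfy $2n\leq\spshco(C)\leq D(n)$, where
\[
D(n)=
\begin{cases}
(n-1)\left\lceil\sqrt{4\pi^2n-1}\right\rceil+n
 +2\left\lceil\sqrt{4\pi^2n-1/4}\right\rceil & \text{for odd $n$},\\[4pt]
(n-2)\left\lceil\sqrt{4\pi^2n-1}\right\rceil+n
 +4\left\lceil\sqrt{4\pi^2n-1/4}\right\rceil-2 & \text{for even $n$}.
\end{cases}
\]
We prove a stronger statement by a simpler argument.

\begin{theorem}\label{thm:main}
For every positive integer $n$ there are corks $C_{n,k}$, $k=1,2,\dots$, of
Mazur type, with pairwise non-homeomorphic boundaries, such that
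\[
2n\leq\shco(C_{n,k})\leq\spshco(C_{n,k})\leq 8n+2.
\]
\end{theorem}

Both ceilings in the formula for $D(n)$ are at least $7$, so $D(n)\geq8n+7$.
Thus Theorem~\ref{thm:main} contains Naoe's theorem for every $n$.

The proof in \cite{Naoe} starts from a Kirby diagram with $2n+1$ twist
parameters. It builds one shadow for the upper bound and another for the lower
bound, computes all gleams of the latter, and checks the slope-length condition
of Ishikawa and Koda \cite{IK}. A Casson invariant computation then separates
the examples. Here we instead fix one small diagram and tie a knot $J$, with $k$
twists, into a band of it. The boundary of the resulting manifold $C(J,k)$
contains the exterior of $J$ as an incompressible piece, and for hyperbolic $J$
with crossing number $c(J)$ we get
\[
\frac{\vol(J)}{2\voct}\leq\shco(C(J,k))\leq\spshco(C(J,k))\leq c(J)+1,
\]
where $\voct$ is the volume of the regular ideal octahedron. No gleam, slope
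length or Casson invariant has to be computed. Lemma~\ref{lem:cork} gives the
cork property, Lemmas~\ref{lem:upper} and~\ref{lem:lower} give the two bounds,
and Lemma~\ref{lem:infinite} shows that varying $k$ gives infinitely many
manifolds. It then remains only to choose $J$.

Several of the ideas have precedents. Ruberman observed that additivity of the
Gromov norm gives corks of large complexity as boundary sums; see the last
remark of \cite[Section~3]{Naoe}. We use the same principle with tori in place
of spheres, and this lets us stay among corks of Mazur type. For trivial $J$ our
shadow has one true vertex, so $C(J,k)$ is among the manifolds of
\cite{NaoeSmall}. Contractible manifolds bounded by splices go back to Gordon
\cite{Gordon}. Infection is used to make new corks by Lin, Ruberman and Saveliev
\cite[Section~8.2]{LRS}, and knots are tied into ribbon bands by Levine, Lidman
and Piccirillo \cite{LLP}. The count in Lemma~\ref{lem:cork} is the familiar one
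for Legendrian connected sums (cf.\ \cite{EH}).

\section{Preliminaries}

All manifolds are smooth and oriented. For a knot $J\subset S^3$ we write $E(J)$
for its exterior, $\mu_J$ and $\lambda_J$ for its meridian and longitude, and
$\vol(J)$ for the volume of its complement when $J$ is hyperbolic.

\subsection{Corks}
A \textit{cork} is a compact contractible $4$-manifold $C$ with an involution of
$\partial C$ that extends to no diffeomorphism of $C$. As in \cite{Naoe}, corks
\textit{of Mazur type} are those provided by the following criterion.

\begin{proposition}[Akbulut and Matveyev \cite{AM}; see also \cite{AY}]
\label{prop:Mazur}
Let $K_1\cup K_2$ be a link of two unknots, and let $C$ be given by the Kirby
diagram in which $K_1$ is dotted and $K_2$ has framing $0$. Suppose that
\begin{enumerate}
\item an isotopy of $S^3$ exchanges $K_1$ and $K_2$;
\item $\operatorname{lk}(K_1,K_2)=\pm1$;
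\item in the ball notation for the $1$-handle, $K_2$ has a Legendrian
representative in the standard contact $S^1\times S^2$ with $\tb\geq1$.
\end{enumerate}
Then $C$ is a cork.
\end{proposition}

To check (3) we identify $S^3\setminus K_1$ with $S^1\times\R^2$ and draw fronts
on the annulus $S^1\times\R$. Cutting the annulus open gives the ball notation,
and by \cite{Gompf}
\begin{equation}\label{eq:tb}
\tb=\text{writhe}-\tfrac12\,\#\{\text{cusps}\}.
\end{equation}

\subsection{Shadows}
A \textit{simple polyhedron} is a compact polyhedron locally modeled on the cone
over the $1$-skeleton of a tetrahedron, boundary points being allowed. Points
corresponding to the apex are \textit{true vertices}, and three sheets meet
along \textit{triple lines}. The components of the complement of the true
vertices and triple lines are the \textit{regions}. The polyhedron is
\textit{special} if every region is an open disk. A \textit{shadow} of a compact
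$4$-manifold $M$ is a properly embedded, locally flat simple polyhedron $X$ onto
which $M$ collapses.

If $X$ has no boundary, then $M$ is the mapping cylinder of a projection
$\pi\colon\partial M\to X$, which is a circle bundle over each region. Over a
$Y$-shaped graph transverse to a triple line, $\pi$ is the usual map from a pair
of pants onto that graph. We use the standard way of adding a $2$-handle to a
shadow; see \cite[Chapter~IX]{Turaev} and \cite[Section~3]{CT}.

\begin{proposition}\label{prop:handle}
Let $K\subset\partial M$ be a knot whose projection to $X$ is a generic immersed
curve. Attach a $2$-handle to $M$ along $K$, with any framing. The new manifold
has a shadow obtained by gluing a disk to $X$ along $\pi|_K$. The new true
vertices are the double points of the curve and the points where it crosses
triple lines.
\end{proposition}

The disk is the core of the handle, prolonged by the mapping cylinder of
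$\pi|_K$.

\subsection{Shadow-complexity}
The least number of true vertices of a shadow of $M$ is $\shco(M)$, and the
least number for a special shadow is $\spshco(M)$. Clearly
$\shco(M)\leq\spshco(M)$. Let $\vtet=1.01\ldots$ and $\voct=3.66\ldots$ be the
volumes of the regular ideal tetrahedron and octahedron.

\begin{theorem}[Costantino and Thurston {\cite[Theorem~3.37]{CT}}]\label{thm:CT}
If $M$ has a shadow, then the Gromov norm of its boundary satisfies
$\vtet\|\partial M\|\leq2\voct\,\shco(M)$.
\end{theorem}

For a closed Haken $3$-manifold $Y$, the number $\vtet\|Y\|$ is the total volume
of the hyperbolic pieces of its JSJ decomposition \cite{Soma}. We also need
knots whose volume is comparable to their crossing number.

\begin{theorem}[Gu\'eritaud and Futer {\cite[Theorem~B.3]{GF}}]\label{thm:GF}
If a hyperbolic two-bridge knot $J$ has a reduced alternating diagram with twist
number $t$, then $\vol(J)>2\vtet\,t-2.7066$.
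\end{theorem}

\section{Cork $C(J,k)$ and lemmas}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.72,thick]
\draw (2.4,0) arc (0:180:1.15 and 0.22);
\fill[gray!30] (0.5,-0.6) rectangle (2,0.75);
\draw[rounded corners=6pt] (-2,-2.5) rectangle (-0.5,2.5);
\draw[rounded corners=6pt] (0.5,-2.5) rectangle (2,2.5);
\draw[preaction={draw,white,line width=3pt}] (0.1,0) arc (180:360:1.15 and 0.22);
\draw[fill=white] (-0.8,1.1) rectangle (0.8,1.9);
\draw[fill=white] (-0.8,-1.9) rectangle (0.8,-1.1);
\node at (0,1.5) {$2$};
\node at (0,-1.5) {$-1$};
\node at (-2.5,2) {$K_1$};
\node at (2.55,2) {$K_0$};
\node at (2.75,0) {$\eta$};
\node at (1.25,0.35) {$b_0$};
\node at (0,-3.1) {(a)};
\begin{scope}[xshift=5cm]
\fill[gray!30] (3.5,-1.2) rectangle (4.4,0.6);
\draw[thin,dashed] (0,-2.2)--(0,2.4) (6,-2.2)--(6,2.4);
\draw[->] (0,0.6)--(0.6,0.6) .. controls (1.5,0.6) and (1.5,1.7) .. (2.4,1.7)--(6,1.7);
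\fill[white] (1.5,1.15) circle (0.17);
\draw[->] (0,1.7)--(0.6,1.7) .. controls (1.5,1.7) and (1.5,0.6) .. (2.4,0.6)--(6,0.6);
\draw[<-] (0,-1.2)--(6,-1.2);
\node at (4,2.1) {$\alpha$};
\node at (1.5,-1.65) {$\beta$};
\node at (3.95,-0.3) {$b_0$};
\node at (3,-3.1) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) The Hopf link $K_1\cup K_0$; the boxes count right-handed full
twists. (b) The closed braid $\alpha\cup\beta$ and the band $b_0$, projected to
a cylinder around $K_1$. The dashed lines are identified.}
\label{fig}
\end{figure}

Let $K_1\cup K_0$ be the $4$-plat in Figure~\ref{fig}(a). It has four vertical
strands. The middle two make two right-handed full twists above the plane $z=0$
and one left-handed full twist below it. Strands $1,2$ are joined at the top and
bottom to form $K_1$, and strands $3,4$ form $K_0$. The twists add up to one, so
this is a Hopf link.

Near $z=0$, strands $3,4$ are the sides of a flat band $b_0$. Thus $K_0$ is the
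band sum, along $b_0$, of two circles $\alpha\subset\{z>0\}$ and
$\beta\subset\{z<0\}$. Let $\eta$ be a small circle around $b_0$ in the plane
$z=0$. It has linking number zero with $K_1$ and with $K_0$. We look at this
configuration in two ways.

\begin{enumerate}
\item[(A)] The half-turn about the vertical axis between strands $2$ and $3$
exchanges $K_1$ and $K_0$. Enlarge $\eta$ within the level sphere
$\{z=0\}\cup\{\infty\}$ until it is the line through the axis perpendicular to
the page, together with $\infty$. Then the half-turn preserves $\eta$ and
reverses its orientation.

\item[(B)] Straighten strand $2$, and regard $K_1$ as the $z$-axis together with
$\infty$. Then $\alpha$ is a right-handed helix of two turns around $K_1$,
closed up on the outside by a vertical segment. Likewise $\beta$ is one turn in
the opposite direction, closed up. After a small perturbation,
$\alpha\cup\beta$ is a closed $3$-braid with axis $K_1$. Its only crossing is a
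positive self-crossing of $\alpha$, and the core of $b_0$ lies in one half-plane
bounded by $K_1$. See Figure~\ref{fig}(b).
\end{enumerate}

Let $J$ be a knot and $k$ an integer. Where $b_0$ passes through $\eta$, tie it
into $J$ with framing $-k$. Call the new band $b$, and let $K_2$ be the band sum
of $\alpha$ and $\beta$ along $b$. Define $C(J,k)$ by the Kirby diagram with
$K_1$ dotted and $K_2$ framed by $0$. In the language of satellites,
$K_1\cup K_2$ is the image of $K_1\cup K_0\subset E(\eta)$ in
\begin{equation}\label{eq:glue}
S^3=E(\eta)\cup E(J),\qquad
\lambda_\eta=\mu_J,\quad \mu_\eta=\lambda_J-k\mu_J .
\end{equation}

\begin{lemma}\label{lem:cork}
If $J$ is strongly invertible, then $C(J,k)$ is a cork of Mazur type for all
sufficiently large $k$.
\end{lemma}

\begin{proof}
We verify the hypotheses of Proposition~\ref{prop:Mazur}.

(1) The half-turn in (A) acts on $E(\eta)$, and a strong inversion of $J$ acts
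on $E(J)$. On each boundary torus $\R^2/\Z^2$ the action is $-1$, which commutes
with the linear gluing map in \eqref{eq:glue}. So the two involutions combine
into an orientation-preserving involution of $S^3$ that exchanges $K_1$ and
$K_2$. Every orientation-preserving diffeomorphism of $S^3$ is isotopic to the
identity. Since $K_1$ is still unknotted, so is $K_2$.

(2) By (B), the linking number is $2-1=1$.

(3) Figure~\ref{fig}(b) shows a front for $\alpha\cup\beta$ with no cusps and
one positive crossing, so the right side of \eqref{eq:tb} is $1$. By Legendrian
Reidemeister moves of type~I, create a right cusp $p$ on $\alpha$ and a left
cusp $q$ on $\beta$ whose upper branches are both directed to the right. (The
move can be made above or below a strand, and the two choices give opposite
directions.) Slide the ends of the core of $b$ to $p$ and $q$. Isotope this core
to a Legendrian arc $\gamma$ that leaves $p$ to the right and reaches $q$ from
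the left.

Now delete the two cusps. Join the upper branches by a slightly raised copy of
$\gamma$, and the lower branches by a slightly lowered copy. This gives a front
for an oriented band sum of $\alpha$ and $\beta$ along a band with core
$\gamma$. The two copies have opposite directions. Hence the crossings that come
from crossings of $\gamma$, with itself or with $\alpha\cup\beta$, cancel in the
writhe. Each cusp of $\gamma$ produces two cusps and one positive crossing, and
these cancel in \eqref{eq:tb}. Only the loss of $p$ and $q$ counts, so the new
front has $\tb=2$.

The core of $b$ does not depend on $k$, and two bands with the same core that
respect the orientations differ by full twists. So we have drawn $K_2$ for some
value $k=k_0$. Adding a zigzag to $\gamma$ gives the band one more left-handed
full twist, and the count above still applies. Thus $K_2$ has a representative
with $\tb=2$ for every $k\geq k_0$.
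\end{proof}

The next two proofs use the $4$-manifold $Z$ whose Kirby diagram has $K_1$ and
$\eta$ dotted and $K_0$ framed by $0$. It depends on neither $J$ nor $k$.

\begin{lemma}\label{lem:upper}
$\spshco(C(J,k))\leq c(J)+1$.
\end{lemma}

\begin{proof}
Let $m$ be a meridian of $\eta$, and let $m_J$ be $m$ with $J$ tied in as a
local knot. Attach a $2$-handle to $Z$ along $m_J$ with framing $-k$. Sliding
both sides of $b_0$ over this handle and cancelling it against $\eta$ turns
$K_0$ into $K_2$. The framing remains $0$ because the two sides have opposite
directions. So the resulting manifold is $C(J,k)$.

We first find a shadow of $Z$ with no true vertices. The dotted circle $K_1$
represents $S^1\times B^3$. By (B), $\alpha\cup\beta$ meets each sphere
$\{\theta\}\times S^2$ in three points. Coning these points to the center of
$\{\theta\}\times B^3$, for every $\theta$, gives a shadow $P$ of
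$S^1\times B^3$. It is a bundle of $Y$-shaped graphs over the circle, with
boundary $\alpha\cup\beta$.

In ball notation, the $1$-handle $\eta$ has its feet at the two ends of $b_0$,
one on $\alpha$ and one on $\beta$, and $K_0$ is the band sum of $\alpha$ and
$\beta$ over this handle. The band and the core of the $2$-handle $K_0$ form an
annulus $A$ with $\partial A=\alpha\cup\beta$, and the two handles together form
$A\times D^2$, attached along $\partial A\times D^2$. Hence $B=P\cup A$ is a
shadow of $Z$. It has one triple line, the circle $S^1\times\{0\}$, and one
region $R$. This region is $A$ with an open collar added at each end, so it is
an open annulus.

In the same notation, $m$ runs once over the $1$-handle and returns along the
core of $b_0$. The first part projects to an arc crossing $A$ from one boundary
circle to the other. By (B), the second part lies in a single sphere
$\{\theta\}\times S^2$, where it joins two boundary circles of the pair of pants
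complementary to $\alpha\cup\beta$. After an isotopy it therefore projects onto
two legs of a single $Y$-shaped graph. So $\pi(m)$ is a simple closed curve that
crosses the triple line once and runs through $R$ from one end to the other.

Tie $J$ into $m$ over a small disk in $R$, using a diagram with $c(J)$
crossings. Proposition~\ref{prop:handle} gives a shadow of $C(J,k)$ with
$c(J)+1$ true vertices. Its regions are the new disk and the components of
$R\setminus\pi(m_J)$. Compactify $R$ to a sphere by adding one point at each
end. The curve becomes a connected graph containing both added points, so its
complementary components are open disks. Thus the shadow is special.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $J$ be hyperbolic. Then $\partial C(J,k)=N\cup E(J)$, glued as in
\eqref{eq:glue}, where $N$ is the exterior of a nontrivial knot in $S^3$ with
meridian $\mu_\eta$. This manifold is irreducible, $E(J)$ is one of its JSJ
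pieces, and
\[
\shco(C(J,k))\geq\frac{\vol(J)}{2\voct}.
\]
\end{lemma}

\begin{proof}
Let $N$ be obtained from $E(\eta)$ by $0$-surgery on $K_1$ and $K_0$. Both knots
are null-homologous in $E(\eta)$, so \eqref{eq:glue} preserves their
$0$-framings. Hence $\partial C(J,k)=N\cup E(J)$. Filling $N$ along $\mu_\eta$
gives $(0,0)$-surgery on the Hopf link, which is $S^3$. So $N$ is a knot
exterior with meridian $\mu_\eta$.

Filling $N$ along $\lambda_\eta$ gives $\partial Z$. As $Z$ has no handles of
index above $2$, we obtain surjections
\[
\pi_1(N)\to\pi_1(\partial Z)\to\pi_1(Z)
=\langle x,y\mid x^2yx^{-1}y^{-1}\rangle ,
\]
where $x$ and $y$ are meridians of $K_1$ and $\eta$, and the relator is read off
from $K_0$. The last group maps onto the symmetric group $S_3$, with $x$ going
to a $3$-cycle and $y$ to a transposition. So $\pi_1(N)$ is nonabelian and the
knot is nontrivial.

Both $N$ and $E(J)$ are thus irreducible with incompressible boundary. Their
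union is Haken, and the hyperbolic manifold $E(J)$ is one of its JSJ pieces.
Therefore $\vtet\|\partial C(J,k)\|\geq\vol(J)$, and Theorem~\ref{thm:CT} gives
the inequality.
\end{proof}

\begin{lemma}\label{lem:infinite}
For a fixed hyperbolic knot $J$, each homeomorphism type occurs only finitely
often among the manifolds $\partial C(J,k)$, $k\in\Z$.
\end{lemma}

\begin{proof}
The exterior of a nontrivial knot in $S^3$ determines its longitude, by
homology, and its meridian, by the theorem of Gordon and Luecke \cite{GL}. Given
a closed irreducible $3$-manifold $Y$, consider all ways of writing
$Y=N_1\cup_TN_2$ with $T$ a JSJ torus and $N_1$, $N_2$ exteriors of nontrivial
knots. For each of them, record the geometric intersection number on $T$ of the
meridian of $N_1$ with the longitude of $N_2$. There are finitely many JSJ tori,
and they are unique up to isotopy \cite{JS,Johannson}. So the recorded numbers
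form a finite set that depends only on the homeomorphism type of $Y$. For
$Y=\partial C(J,k)$ this set contains $|k|$, by Lemma~\ref{lem:lower} and the
relation $\mu_\eta=\lambda_J-k\mu_J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $t\in\{8n-2,\,8n-1\}$ not divisible by $3$, and let $J$ be the two-bridge
link with Conway notation $(2,1,\dots,1,2)$, with $t$ entries. Its determinant
is the Fibonacci number $F_{t+3}$, which is odd since $3\nmid t$. So $J$ is a
knot. Like every two-bridge knot it is strongly invertible, and it is hyperbolic
because it is not a torus knot \cite{Menasco}. Its standard diagram is reduced
and alternating, with $t+2$ crossings and twist number $t$. Since $\vtet>1$ and
$\voct<4$, Theorem~\ref{thm:GF} gives
\[
\vol(J)>2t-3\geq16n-7>2\voct(2n-1).
\]
By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, for every $k$,
\[
2n-1<\shco(C(J,k))\leq\spshco(C(J,k))\leq t+3\leq8n+2 .
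\]
By Lemmas~\ref{lem:cork} and~\ref{lem:infinite}, infinitely many of the $C(J,k)$
are corks of Mazur type with pairwise non-homeomorphic boundaries. Enumerate
them as $C_{n,1},C_{n,2},\dots$.
\end{proof}

\begin{remark}
Our corks differ from those of \cite{Naoe}. The boundaries there are hyperbolic,
and their special shadow-complexity is determined exactly. Neither property is
part of the statement of \cite[Theorem~1.1]{Naoe}. Our boundaries are
irreducible but contain an incompressible torus, and it is this torus that gives
both the lower bound and the infinitude of the family.
\end{remark}

\end{document}
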